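\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\BRev}{\operatorname{BRev}}
\newcommand{\E}{\mathbb{E}}

\title{The Menu-Size Complexity of Selling a Fixed Number of Correlated Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Hart and Nisan showed that a seller of two correlated goods can earn
$\Omega(m^{1/7})$ times more with a menu of $m$ lotteries than by bundling, and
that the factor is never larger than $m$. We prove that for $d\ge 2$ goods the
correct order is $m^{(d-1)/(d+1)}$. If the buyer's values range between $1$ and
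$H$, the largest advantage of an optimal mechanism over bundling is of order
$(\log H)^{(d-1)/(d+1)}$. Moreover, the menu size needed to earn a
$1-\varepsilon$ fraction of the optimum is
$(\log H)^{(d+1)/2}\varepsilon^{-d}$, up to a power of the logarithm of this
quantity.
\end{abstract}

\section{Introduction}

A seller offers $d\ge 2$ goods to a single buyer. A \emph{type} is a vector
$x\in\mathbb{R}^d_{\ge 0}$ of values for the goods. A \emph{valuation} $X$ is a
random type, whose coordinates may be correlated. We write
$|x|:=x_1+\dots+x_d$, and $\|x\|$ for the Euclidean norm. An \emph{entry} is a
pair $(q,p)$, with a \emph{lottery} $q\in[0,1]^d$ and a \emph{price} $p\ge 0$;
its \emph{utility} to $x$ is $x\cdot q-p$. A \emph{mechanism} measurably
assigns an entry $(q(x),s(x))$ to every type, so that
\begin{equation}\label{eq:ic}
 u(x):=x\cdot q(x)-s(x)\ \ge\ \max\{0,\ x\cdot q(y)-s(y)\}
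 \quad\text{for all types } x,y.
\end{equation}
Its \emph{menu} is the set of assigned entries. Its \emph{size} is the number
of these other than $(0,0)$, and its \emph{revenue} is $\E\, s(X)$. Any finite
list of entries defines a mechanism: each type takes a best entry from the list,
or $(0,0)$, with ties going to the higher price.

Let $\Rev(X)$ be the supremum of the revenue over all mechanisms, and let
$\Rev_m(X)$ be the supremum over those of size at most $m$. Selling the goods
as one bundle earns $\BRev(X):=\sup_p p\Pr(|X|\ge p)$. All suprema of ratios
below are over valuations with $0<\BRev(X)<\infty$. For one good, a single
price is optimal~\cite{myerson}. Hart and Nisan~\cite{hn_ec,hn} found that two
goods behave very differently.

\begin{theorem}\textbf{(Hart and Nisan 2013)}
There is a constant $c>0$ such that for all $d\ge 2$ and $m\ge 1$,
\[c\,m^{1/7}\le \sup_X \frac{\Rev_m(X)}{\BRev(X)}\le m.\]
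\end{theorem}

The values in their example grow extremely fast, which raises the question of
what happens for values of moderate size. We say that $X$ has \emph{range} $H$
if it always satisfies $X=0$ or $1\le|X|\le H$. Let $N(H,\varepsilon)$ be the
least $m$ such that $\Rev_m(X)\ge(1-\varepsilon)\Rev(X)$ for every $X$ of range
$H$. In this paper we find the correct exponents for all these questions.
Throughout, $d$ is fixed, hidden constants depend only on $d$, and
\[\gamma:=\frac{d-1}{d+1}.\]

\begin{main}\label{thm:A}
The supremum of $\Rev_m(X)/\BRev(X)$ over all valuations is $\Theta(m^\gamma)$.
\end{main}

\begin{main}\label{thm:B}
For $H\ge 2$, the supremum of $\Rev(X)/\BRev(X)$ over all valuations of range
$H$ is $\Theta((\log H)^\gamma)$.
\end{main}

\begin{main}\label{thm:C}
There are constants $c,C,\varepsilon_0>0$ such that for all $H\ge 400$ and
$0<\varepsilon\le\varepsilon_0$,
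\[
 c\,\frac{(\log H)^{(d+1)/2}\,\varepsilon^{-d}}
         {\bigl(\log(\varepsilon^{-1}\log H)\bigr)^{d+10}}
 \ \le\ N(H,\varepsilon)\ \le\ C\,(\log H)^{(d+1)/2}\,\varepsilon^{-d}.
\]
\end{main}

For two goods the three answers are $m^{1/3}$, $(\log H)^{1/3}$ and about
$(\log H)^{3/2}\varepsilon^{-2}$. Theorems~\ref{thm:A} and~\ref{thm:B} are
tight up to constants. Theorem~\ref{thm:C} fixes both exponents but leaves the
displayed logarithmic gap.

Our examples resemble a construction of Duque, Fabila-Monroy and
Hidalgo-Toscano~\cite{dfh}. In the recursive Erd\H{o}s--Szekeres construction,
each translation is usually taken to be ``large enough''. They obtain small
coordinates by using the vectors $4^{r-1}(3,3r+1)$ instead: lengths grow by a
bounded factor, while slopes grow by a fixed summand. Vectors of this
kind also appear as the types in Section~\ref{sec:revenue}. Their vectors lie on a curve of
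the form $t\log t$. In Section~\ref{sec:approx} such a curve serves as the
buyer's utility, so that the allocation grows by a fixed summand whenever the
value doubles. It appears in the proofs of both bounds in Theorem~\ref{thm:C}. We
need none of the theorems of~\cite{dfh}.

Let us review the earlier bounds known to us. Briest, Chawla, Kleinberg and
Weinberg~\cite{briest} were the first to show that lotteries can earn
unboundedly more than item prices, for a unit-demand buyer. Hart and Nisan
obtained their lower bound from sequences of lotteries with large ``gaps''.
Psomas, Schvartzman and Weinberg~\cite{psw} later showed that every such
separation comes from a sequence of this kind. For range $H$, the standard
upper bound on the ratio in Theorem~\ref{thm:B} is $O(\log H)$. Hart and
Nisan~\cite{hn_ec} proved that $O(\varepsilon^{-5}\log^2H)$ entries suffice for
two goods, and Dughmi, Han and Nisan~\cite{dhn} gave bounds of the form
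$(\varepsilon^{-1}\log H)^{O(d)}$. For values in $[0,1]$ and an additive loss
of $\varepsilon$, Gonczarowski~\cite{gon} proved that
$\Omega(\varepsilon^{-1/4})$ entries may be needed, even for two independent
goods. For correlated goods, Corollary~\ref{cor:add} raises this exponent to
$d$, which is optimal.

In Section~\ref{sec:revenue} we prove Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:approx} contains the proof of Theorem~\ref{thm:C}. We close
in Section~\ref{sec:problems} with additive approximation and some open
problems.

\section{The Revenue of Large Menus}\label{sec:revenue}

As in~\cite{hn}, we first choose a sequence of lotteries, each of which beats
all earlier ones in some direction. We then turn these directions into types.

\subsection{Lotteries on Paraboloids}

Let $T\ge 1$ be an integer and let $M:=T^{d+1}$. For
$z\in\{1,\dots,T\}^{d-1}$ and $r\in\{1,\dots,T^2\}$, let
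\[q_{z,r}:=\frac{1}{dT^2}\bigl(2Tz,\ (d-1)T^2+r-\|z\|^2\bigr)\in[0,1]^d.\]
List the $M$ pairs $(z,r)$ as $(z_1,r_1),\dots,(z_M,r_M)$, with $r_j$
nondecreasing. Set $q_j:=q_{z_j,r_j}$, $v_j:=(z_j,T)$ and $q_0:=0$.

\begin{lemma}\label{lem:gap}
If $0\le i<j\le M$, then $v_j\cdot(q_j-q_i)\ge 1/(dT)$.
\end{lemma}
\begin{proof}
For $i\ge 1$, expanding the scalar product gives
\[dT\,v_j\cdot q_i=(d-1)T^2+\|z_j\|^2+r_i-\|z_j-z_i\|^2.\]
Taking $i=j$ shows that $dT\,v_j\cdot q_j\ge1$, which is the case of $q_0$.
For $1\le i<j$ we get $dT\,v_j\cdot(q_j-q_i)=r_j-r_i+\|z_j-z_i\|^2$, and this
is a positive integer.
\end{proof}

\subsection{A Valuation with Small Integer Coordinates}

Let $X_T$ take the value $x_j:=2^jv_j$ with probability $\nu2^{-j}$, for
$1\le j\le M$, where $\nu$ is a normalizing constant. For two goods, with the
pairs listed lexicographically by $(r,z)$, the types are $2^j(z,T)$, and $z$
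runs repeatedly through $1,\dots,T$. These are vectors of the kind used
in~\cite{dfh}, with the slope reset every $T$ steps.

\begin{prop}\label{prop:lower}
The valuation $X_T$ has integer coordinates and range $dT2^M$. It satisfies
$\Rev_M(X_T)\ge \frac{T^{d-1}}{4d^2}\BRev(X_T)$.
\end{prop}
\begin{proof}
We have $|x_j|\le dT2^j$. This gives the range, and also
$\Pr(|X_T|\ge p)\le 2\nu dT/p$ for all $p>0$. Hence $\BRev(X_T)\le 2\nu dT$.

Offer $q_j$ at price $p_j:=2^j/(2dT)$. By Lemma~\ref{lem:gap},
$x_j\cdot(q_j-q_i)\ge 2p_j$ for $0\le i<j$. So $x_j$ strictly prefers the
$j$-th entry to $(0,0)$ and to every earlier entry. The later entries cost
more, so $x_j$ pays at least $p_j$. The revenue is therefore at least
$\nu M/(2dT)$.
\end{proof}

\subsection{The Upper Bound}

The next lemma is a packing argument in the manner of Dudley~\cite{dudley} and
of Bronshtein and Ivanov~\cite{bi}.

\begin{lemma}\label{lem:caps}
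Let $q_0=0$ and $q_1,\dots,q_m\in[0,1]^d$. Let $g_i$ be the distance from
$q_i$ to the convex hull of $q_0,\dots,q_{i-1}$. Then
$\sum_i g_i=O(m^\gamma)$.
\end{lemma}
\begin{proof}
Let $B$ be the unit ball, and let $K_i$ be the convex hull of
$q_0,\dots,q_i$. Suppose that $g_i>0$ and put $b:=g_i/\sqrt d\le 1$. There is
a unit vector $w$ with $y\cdot w\le q_i\cdot w-b$ for all $y\in K_{i-1}$. The
cap
\[\{y\in q_i+B:\ y\cdot w>q_i\cdot w+1-b\}\]
lies in $K_i+B$ and misses $K_{i-1}+B$. It contains a cone of height $b$ and
base radius $\sqrt b$, so its volume is $\Omega(g_i^{(d+1)/2})$. The caps are
pairwise disjoint and lie in $[-1,2]^d$. Thus $\sum_i g_i^{(d+1)/2}=O(1)$, and
H\"older's inequality finishes the proof.
\end{proof}

We now group the types by their payment, as is done in~\cite{psw}.

\begin{prop}\label{prop:upper}
Fix a mechanism and a valuation $X$, and let $I$ be a finite set of integers.
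The payments that lie in $\bigcup_{j\in I}(2^j,2^{j+1}]$ contribute
$O(|I|^\gamma\BRev(X))$ to the revenue.
\end{prop}
\begin{proof}
After splitting $I$ in two, we may assume that its elements have the same
parity. Let $A_j$ be the set of types with payment in $(2^j,2^{j+1}]$, and
discard every $j$ for which $A_j$ is empty. Since $|x|\ge s(x)$, the number
$t_j:=\inf_{x\in A_j}|x|$ is positive. Choose $y_j\in A_j$ with
$|y_j|\le 2t_j$. The contribution of $A_j$ is at most
\[2^{j+1}\Pr(|X|\ge t_j)\le 2^{j+2}\BRev(X)/|y_j|.\]

If $i\in I$ and $i<j$, then $s(y_i)\le 2^{j-1}$. So~(\ref{eq:ic}) gives
$y_j\cdot(q(y_j)-q(y_i))\ge 2^{j-1}$, and likewise
$y_j\cdot q(y_j)\ge 2^{j-1}$. Hence $q(y_j)$ is at distance at least
$2^{j-1}/|y_j|$ from the convex hull of $0$ and the earlier lotteries
$q(y_i)$. By Lemma~\ref{lem:caps}, $\sum_j 2^{j}/|y_j|=O(|I|^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
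The positive prices of a menu of size $m$ lie in at most $m$ dyadic intervals.
If $X$ has range $H$, then the payments above $1$ lie in
$\lceil\log_2H\rceil$ such intervals, and the other payments contribute at most
$\Pr(X\ne0)\le\BRev(X)$. So both upper bounds follow from
Proposition~\ref{prop:upper}.

For the lower bounds apply Proposition~\ref{prop:lower}, with the largest $T$
such that $T^{d+1}\le m$ or $dT2^{T^{d+1}}\le H$, respectively. If no such $T$
exists, then $H$ is bounded and it is enough to note that $\Rev\ge\BRev$.
\end{proof}

\section{Approximation by Small Menus}\label{sec:approx}

Fix a mechanism. The \emph{regret} of a pair $(q,p)$ at a type $x$ is
$u(x)-(x\cdot q-p)$. It is an affine function of $(q,p)$. It is nonnegative for
the entries of the menu, and hence for their convex combinations.

\subsection{Thinning a Menu}

\begin{lemma}\label{lem:thin}
Let $k\ge1$ and $0<\delta\le 1/k$. Every mechanism has
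$O(\sqrt k\,\delta^{-d/2})$ entries such that, at each type $x$ with
$e^{-k}\le\|x\|\le e^k$, one of them has regret at most $3\delta\|x\|$.
\end{lemma}
\begin{proof}
For $\xi\in\mathbb{R}^d$ let $f(\xi):=\frac1k e^{k(\|\xi\|-2)}$. Given $x$ as
in the statement, put $\rho:=2+\frac1k\ln\|x\|\in[1,3]$. Suppose that $\xi$
has length $\rho+a$ and makes an angle $\phi$ with $x$. Then
\[x\cdot\xi-f(\xi)=\|x\|\Bigl(\rho-\frac1k\Bigr)
 -\|x\|\Bigl((\rho+a)(1-\cos\phi)+\frac{e^{ka}-1-ka}{k}\Bigr).\]
The subtracted term is nonnegative, and it vanishes for $a=\phi=0$.

Let $D(x)$ be the set of $\xi$ with $0\le a\le\sqrt{\delta/(2k)}$ and
$\phi\le\sqrt\delta/2$. This set lies in the ball of radius $4$, and its volume
is $\Omega(\delta^{d/2}/\sqrt k)$. On $D(x)$ we have $ka\le1$, so the
subtracted term is at most $\|x\|(2\phi^2+ka^2)\le\delta\|x\|$. Thus every
$\xi\in D(x)$ maximizes $x\cdot\xi-f(\xi)$ up to $\delta\|x\|$.

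Suppose that $q(x)+\xi=q(y)+\xi'$, with $\xi\in D(x)$ and $\xi'\in D(y)$. Then
\begin{align*}
 (x-y)\cdot(q(x)-q(y))
 &=[x\cdot\xi'-f(\xi')]-[x\cdot\xi-f(\xi)]\\
 &\quad+[y\cdot\xi-f(\xi)]-[y\cdot\xi'-f(\xi')]
 \ \le\ \delta(\|x\|+\|y\|).
\end{align*}
The left side is the regret of $y$'s entry at $x$ plus the regret of $x$'s
entry at $y$. It therefore bounds the first of these.

Go through the shells $2^i\le\|y\|<2^{i+1}$ in increasing order. In each shell,
keep selecting types $y$ with $e^{-k}\le\|y\|\le e^k$ for as long as all the
selected sets $q(y)+D(y)$ can be kept pairwise disjoint. By volume, only
$O(\sqrt k\,\delta^{-d/2})$ types are selected in total. For every $x$, the set
$q(x)+D(x)$ meets the set of a selected $y$ with $\|y\|\le2\|x\|$. The entry of
this $y$ has regret at most $3\delta\|x\|$ at $x$.
\end{proof}

A small discount turns small regret into a small loss of revenue. This is a
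standard device; see~\cite{bbhm,hn}.

\begin{prop}\label{prop:approx}
For $H\ge2$ and $0<\varepsilon\le1/2$, we have
\[N(H,5\varepsilon)=O\bigl((\log H)^{(d+1)/2}\varepsilon^{-d}\bigr).\]
\end{prop}
\begin{proof}
Let $X$ have range $H$, and take a mechanism with revenue at least
$(1-\varepsilon)\Rev(X)$. Apply Lemma~\ref{lem:thin} with $k:=\ln(2dH)$ and
$\delta:=\varepsilon^2/k$. Offer the selected entries with their prices
multiplied by $1-\varepsilon$. This menu has the required size.

Suppose that a type $x$ with $1\le|x|\le H$ takes $(q',(1-\varepsilon)p')$.
Then $(q',p')$ is a best selected entry for $x/(1-\varepsilon)$, where $(0,0)$
counts as selected. Its regret there is at most
$3\delta\|x\|/(1-\varepsilon)$, so
\[x\cdot q'-(1-\varepsilon)p'\ \ge\
  x\cdot q(x)-(1-\varepsilon)s(x)-3\delta\|x\|.\]
Also $x\cdot q'-p'\le x\cdot q(x)-s(x)$. Subtracting gives
$p'\ge s(x)-3\varepsilon|x|/k$. Finally,
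\[\E|X|=\int_0^H\Pr(|X|\ge t)\,dt\le(1+\ln H)\BRev(X)\le k\Rev(X).\]
So the new revenue is at least $((1-\varepsilon)^2-3\varepsilon)\Rev(X)$.
\end{proof}

\subsection{A Valuation with Marked Cells}

We turn to the lower bound. We begin with a valuation for which many mechanisms
earn exactly the same optimal revenue. We then raise the values slightly at
randomly chosen places, in such a way that only a large menu can profit from
most of the changes.

Let $H\ge400$, and set
\[k:=\ln(H/128)\ge 1,\qquad \kappa:=40\varepsilon,\qquad
  \Lambda:=\ln(k/\kappa),\qquad R:=\lceil C_0\Lambda\rceil.\]
The constant $C_0$ is chosen in the proof of Proposition~\ref{prop:small}. We
take $\varepsilon_0$ so small that $\kappa\le10^{-3}$ and
$R\le e^\Lambda/10$. The second condition says that $R\kappa\le k/10$. Let $K$
be the largest multiple of $R$ with $K\kappa\le k$, and let
\[t_j:=8e^{j\kappa}\quad(0\le j\le K),\qquad t_*:=8t_K.\]

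Put $h:=2R\kappa/\sqrt k$. Let $\Theta$ be the set of points of
$h\mathbb{Z}^{d-1}$ in $[0,1/d]^{d-1}$. Its size $n$ is at least
$(dh)^{-(d-1)}$. For $\theta\in\Theta$ let $v_\theta:=(\theta,1)$. Note that
$\|\theta\|^2\le1/4$ and $1\le|v_\theta|<2$. Let $\mu$ be the average of
$|v_\theta|$ over $\Theta$.

A \emph{cell} is a pair $(\theta,j)$ with $\theta\in\Theta$ and $1\le j\le K$.
For each $\theta$, split its cells into blocks of $R$ consecutive ones. A
\emph{marking} chooses one cell from every block.

Given a marking, we define a valuation $X$ as follows. Choose
$\theta\in\Theta$ uniformly. Independently, choose $t\in[1,t_*]$ with
$\Pr(t\ge y)=1/y$ for $1\le y\le t_*$. If $t\in(t_{j-1},t_j)$ and $(\theta,j)$
is marked, then raise $t$ to $t_j$. Set $X:=tv_\theta$. Since $2t_*\le H$, the
valuation $X$ has range $H$.

\begin{lemma}\label{lem:formula}
The revenue of any mechanism on $X$ is the average, over $\theta\in\Theta$, of
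\[q(t_*v_\theta)\cdot v_\theta-u(v_\theta)+
 \sum_{j:\ (\theta,j)\text{ marked}}\ \int_{t_{j-1}}^{t_j}
 \frac{s(t_jv_\theta)-s(tv_\theta)}{t^2}\,dt.\]
\end{lemma}
\begin{proof}
The sum is the gain from raising $t$. Before $t$ is raised, the revenue is
given by Myerson's computation~\cite{myerson}. The function
$U(t):=u(tv_\theta)$ is convex and has the subgradient
$q(tv_\theta)\cdot v_\theta$. So $s(tv_\theta)/t^2=(U(t)/t)'$ almost
everywhere, and the interval $[1,t_*)$ contributes $U(t_*)/t_*-U(1)$. The atom
at $t_*$ contributes $q(t_*v_\theta)\cdot v_\theta-U(t_*)/t_*$.
\end{proof}

\begin{prop}\label{prop:large}
For every marking, $\Rev(X)\ge\mu+\kappa/8$.
\end{prop}
\begin{proof}
Let $g$ be the convex function on $[t_0,t_K]$ given by
\[g(8)=1,\qquad g'(t)=\frac14+\frac{\ln(t/8)}{4k}\in\Bigl[\frac14,\frac12\Bigr].\]
This is our curve of the form $t\log t$. Let $g_\theta$ interpolate $g$
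linearly between $t_0$, $t_K$ and the points $t_j$ with $(\theta,j)$ marked.
Consecutive nodes $y<y'$ satisfy $\ln(y'/y)\le2R\kappa$. For $t\in[y,y']$ this
gives
\begin{equation}\label{eq:chord}
 0\le g_\theta(t)-g(t)\le(t-y)\bigl(g'(y')-g'(y)\bigr)
 \le \frac{t(2R\kappa)^2}{4k}=\frac{th^2}{4}.
\end{equation}
Every linear piece of $g_\theta$ has the form $\alpha t-p$, with
$1/4\le\alpha\le1/2$. Since $tg'(t)-g(t)$ is increasing and equals $1$ at
$t=8$, we have $p\ge1$. For each piece, offer the lottery
$(\theta,\alpha-\|\theta\|^2/2)$ at price $p$. Also offer $(1,\dots,1)$ at
price $2t_K$.

The entry for a piece $\alpha t-p$ of $g_{\theta'}$ gives the type
$tv_\theta$ the utility
\[\alpha t-p+\tfrac t2\|\theta\|^2-\tfrac t2\|\theta-\theta'\|^2.\]
At $t=1$ all offered entries have negative utility, so $u(v_\theta)=0$. At
$t=t_*$ the full bundle has utility at least $3t_*/4$, and every other entry
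has utility at most $5t_*/8$. So $q(t_*v_\theta)\cdot v_\theta=|v_\theta|$.

Now let $t\in[t_0,t_K]$. The full bundle has negative utility. The entries
with $\theta'\ne\theta$ lose at least $th^2/2$ in the last term, which is more
than the error in~(\ref{eq:chord}). Hence $tv_\theta$ takes the entry of the
piece of $g_\theta$ over $t$. At a node it takes the steeper piece.

Suppose that the slope of $g_\theta$ rises by $\beta$ at a marked node $t_j$
with $j<K$. The price then rises by $t_j\beta$, so the corresponding integral
in Lemma~\ref{lem:formula} equals $\beta(e^\kappa-1)\ge\beta\kappa$. If
$(\theta,K)$ is marked, its integral is zero. The numbers $\beta$ add up to the
difference between the last and the first slope of $g_\theta$. This difference
is at least $(K\kappa-4R\kappa)/(4k)\ge(k-5R\kappa)/(4k)\ge1/8$.
\end{proof}

\subsection{Small Menus Miss the Marked Cells}

Fix a mechanism, and consider a cell $(\theta,j)$. Let $(q^-,p^-)$ and
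$(q^+,p^+)$ be the entries of $t_{j-1}v_\theta$ and $t_jv_\theta$. The
\emph{jump} of the cell is $J:=(q^+-q^-)\cdot v_\theta$. By~(\ref{eq:ic}),
\begin{equation}\label{eq:jump}
 0\le J\le 2\qquad\text{and}\qquad t_{j-1}J\le p^+-p^-\le t_jJ.
\end{equation}
In the same way, payments are nondecreasing along each ray. So the integral of
a marked cell in Lemma~\ref{lem:formula} is at most
$(e^\kappa-1)J\le2\kappa J$. Therefore
\begin{equation}\label{eq:bonus}
 \E\,s(X)\le\mu+\frac{2\kappa}{n}\sum_{\text{marked cells}}J.
\end{equation}

We shall show that the cells with jumps of a given order lie in a set that has
a short description. A random marking meets such a set only rarely.

Let $a$ be a power of $2$ with $1/(128K)\le a\le1$, and put $\delta:=a\kappa$.
There are $O(\Lambda)$ such values of $a$, and $\ln(1/\delta)=O(\Lambda)$ for
each of them. Call a pair $(q,p)$ \emph{rounded} if
$q\in\delta\mathbb{Z}^d\cap[0,1]^d$ and $p=\delta(1+\delta)^i\le4t_K$ for an
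integer $i\ge0$. The number of rounded pairs is $e^{O(\Lambda)}$.

Let $F$ be a nonempty set of rounded pairs, and let $U_\theta(t)$ be the
largest utility of a pair of $F$ to $tv_\theta$. We say that $F$
\emph{detects} the cell $(\theta,j)$ if, for $t=t_j$,
\[U_\theta(t+400\kappa t)+U_\theta(t-400\kappa t)-2U_\theta(t)\ge20\delta t.\]
This notion does not depend on the mechanism or on the marking.

\begin{lemma}\label{lem:few}
Every $F$ detects $O(n/a)$ cells.
\end{lemma}
\begin{proof}
The function $U_\theta$ is convex, with slopes in $[0,2]$. If $(\theta,j)$ is
detected, then its slope rises by at least $a/20$ over the interval
$[(1-400\kappa)t_j,(1+400\kappa)t_j]$. Every point lies in $O(1)$ of these
intervals. So $O(1/a)$ cells are detected for each $\theta$.
\end{proof}

\begin{lemma}\label{lem:detect}
Suppose that the mechanism has size at most $m$, where $m\ge1$, and that some
cell has $a<J\le2a$. Then all cells with $a<J\le2a$ are detected by a single
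set $F$, with $a|F|=O(\Lambda(m/\kappa)^\gamma)$.
\end{lemma}
\begin{proof}
In this proof we only consider cells with $a<J\le2a$. For such a cell
$(\theta,j)$, write $t:=t_j$, $v:=v_\theta$ and $x:=tv$. Its \emph{middle
entries} are the pairs $\lambda(q^+,p^+)+(1-\lambda)(q^-,p^-)$ with
$1/3\le\lambda\le2/3$. By~(\ref{eq:jump}), a middle entry $(q,p)$ has regret at
most $(t_j-t_{j-1})J\le2\delta t$ at $x$. Moreover,
\begin{equation}\label{eq:price}
 at/4\le p\le 2t.
\end{equation}

\emph{Prisms.} For $\xi\in\mathbb{R}^{d-1}$ with $\|\xi\|\le\sqrt\delta$, let
$\eta_\theta(\xi):=(\theta+\xi,\ -\theta\cdot\xi-\|\theta\|^2/2)$. For every
$\theta'\in\Theta$,
\begin{equation}\label{eq:eta}
 v_{\theta'}\cdot\eta_\theta(\xi)
 =\frac{\|\theta'\|^2}{2}-\frac{\|\theta'-\theta\|^2}{2}+(\theta'-\theta)\cdot\xi
 \le\frac{\|\theta'\|^2}{2}+\frac\delta2.
\end{equation}
For $\theta'=\theta$ the value is exactly $\|\theta\|^2/2$. The \emph{prism}
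of the cell is the set of all points $q+\eta_\theta(\xi)$, where $q$ is the
lottery of a middle entry. It lies in $[-2,3]^d$. The coordinates
$(y_1,\dots,y_{d-1},v\cdot y)$ preserve volume. In them, the prism has height
$J/3$ and its slices are balls of radius $\sqrt\delta$. So its volume is
$\Omega(a\delta^{(d-1)/2})$.

Suppose that the prisms of two cells meet. Mark the data of the second cell
with primes, and let $(q,p)$ and $(q',p')$ be middle entries that produce a
common point. By~(\ref{eq:eta}),
\[v\cdot(q-q')\le\delta/2\qquad\text{and}\qquad v'\cdot(q'-q)\le\delta/2.\]
At $x'$, the pair $(q,p)$ has nonnegative regret and $(q',p')$ has regret at
most $2\delta t'$. Hence $p'-p\le\frac52\delta t'$, and by symmetry
$p-p'\le\frac52\delta t$. We draw two conclusions.
\begin{itemize}
\item[(a)] The regret of $(q',p')$ at $x$ is at most $\frac52\delta(t+t')$.
\item[(b)] By~(\ref{eq:price}), $2t'\ge at/4-\frac52\delta t$. Thus
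$t'\ge at/10$, and by symmetry $t\ge at'/10$.
\end{itemize}

\emph{The set $F$.} Group the cells by the value of $\lfloor\ln t\rfloor$. In
each group, select a maximal family of cells with pairwise disjoint prisms. By
(b), no point lies in more than $O(\Lambda)$ selected prisms. So the number of
selected cells is $O(\Lambda a^{-(d+1)/2}\kappa^{-(d-1)/2})$.

Take the entries $(q^\pm,p^\pm)$ of all selected cells. Round their lotteries
down and their prices up, and let $F$ be the resulting set of rounded pairs.
Then $|F|$ is at most twice the number of selected cells, and also
$|F|\le m+1\le2m$. We take the geometric mean of these two bounds with weights
$1-\gamma=2/(d+1)$ and $\gamma$. This gives
$a|F|=O(\Lambda(m/\kappa)^\gamma)$.

\emph{Detection.} Consider any cell with $a<J\le2a$. Its prism meets the prism
of a selected cell with $t/e\le t'\le et$. By (a), a middle entry of the
selected cell has regret at most $10\delta t$ at $x$. Regret is affine and
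nonnegative, so each of the two entries $(q'^\pm,p'^\pm)$ has regret at most
$30\delta t$ at $x$. By~(\ref{eq:jump}) their prices differ by at least $at/3$.
Hence
\[v\cdot(q'^+-q'^-)\ge a/3-30\delta.\]

Rounding lowers $v\cdot q'^\pm$ by at most $2\delta$. It raises $p'^\pm$ by at
most $\delta(p'^\pm+1)\le7\delta t$. So $F$ contains two pairs with regret at
most $40\delta t$ at $x$, whose slopes along the ray differ by at least
$a/3-32\delta\ge a/4$. Rounding never increases a utility, so
$U_\theta(t)\le u(x)$. Use the steeper pair at $t+400\kappa t$, and the other
one at $t-400\kappa t$. The second difference of $U_\theta$ is then at least
$400\kappa t\cdot a/4-80\delta t=20\delta t$.
\end{proof}

\begin{prop}\label{prop:small}
There are a constant $c>0$ and a marking such that
$\Rev_m(X)\le\mu+\kappa/16$ whenever
$1\le m\le c\,k^{(d+1)/2}\kappa^{-d}\Lambda^{-d-10}$.
\end{prop}
\begin{proof}
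Mark one cell of each block, uniformly and independently. Fix $a$ and $F$, and
let $Y$ be the number of marked cells that $F$ detects. It is a sum of
independent indicators, one for each block. By Lemma~\ref{lem:few},
$\E Y=O(n/(aR))$. Since $\E\,2^Y\le e^{\E Y}\le4^{\E Y}$, we have
\[\Pr(Y\ge2\E Y+y)\le2^{-y}.\]
There are $O(\Lambda)$ values of $a$. For each of them, there are
$e^{O(\Lambda\ell)}$ sets $F$ of size $\ell$. Take $y:=C_1\Lambda|F|$ with a
large constant $C_1$. By the union bound, some marking satisfies
\[Y=O\bigl(n/(aR)+\Lambda|F|\bigr)\]
for all $a$ and $F$ at once. We fix this marking.

Consider a mechanism of size at most $m$. The jumps with $J\le1/(64K)$ add up
to at most $n/64$. Every other jump lies in $(a,2a]$ for one of our values of
$a$. By Lemma~\ref{lem:detect}, the marked jumps in $(a,2a]$ add up to
$O(n/R+\Lambda^2(m/\kappa)^\gamma)$. Summing over $a$, we get
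\[\sum_{\text{marked cells}}J\ \le\
 \frac n{64}+C_2\frac{\Lambda n}{R}+C_2\Lambda^3(m/\kappa)^\gamma,\]
where the constant $C_2$ does not depend on $C_0$.

Choose $C_0:=128C_2$. The second term is then at most $n/128$. The third term
is at most $n/128$ provided that
$m\le\kappa\,(n/(128C_2\Lambda^3))^{1/\gamma}$. Our assumption on $m$ ensures
this if $c$ is small enough, because
\[n^{1/\gamma}\ge\Bigl(\frac{\sqrt k}{2dR\kappa}\Bigr)^{d+1},\qquad
  R=O(\Lambda),\qquad \frac3\gamma\le9.\]
So the marked jumps add up to at most $n/32$, and~(\ref{eq:bonus}) gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound is Proposition~\ref{prop:approx}. For the lower bound, take the
marking and any $m$ as in Proposition~\ref{prop:small}. By
Proposition~\ref{prop:large}, and since $\mu<2$,
\[\frac{\Rev_m(X)}{\Rev(X)}\le\frac{\mu+\kappa/16}{\mu+\kappa/8}
  <1-\frac\kappa{40}=1-\varepsilon.\]
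Hence $N(H,\varepsilon)>m$. If no $m\ge1$ meets the condition of
Proposition~\ref{prop:small}, the bound follows from $N(H,\varepsilon)\ge1$.
It remains to note that $k=\Theta(\log H)$ and
$\Lambda=\Theta(\log(\varepsilon^{-1}\log H))$.
\end{proof}

\section{Menu-Size Problems for Restricted Valuations}\label{sec:problems}

A common restriction is to ask that all values lie in $[0,1]$, and to measure
the loss additively. Theorem~\ref{thm:C} also determines the exponent in this
setting.

\begin{cor}\label{cor:add}
The least $m$ such that $\Rev_m(X)\ge\Rev(X)-\varepsilon$ for every valuation
$X$ with values in $[0,1]^d$ is $\varepsilon^{-d}$, up to a factor
$(\log(1/\varepsilon))^{O(1)}$.
\end{cor}
\begin{proof}
For the upper bound, replace every type with $|x|<\varepsilon$ by $0$. This
lowers the revenue of any mechanism by at most $\varepsilon$, and never raises
it. After scaling by $1/\varepsilon$, the new valuation has range
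$d/\varepsilon$. Since $\Rev(X)\le d$, Theorem~\ref{thm:C} gives a menu of the
stated size that loses $O(\varepsilon)$ in total.

For the lower bound, take the valuation of Section~\ref{sec:approx} with
$H=400$, and divide it by $400$. Its optimal revenue is at least $1/400$. So a
relative loss of $400\varepsilon$ is an additive loss of at least
$\varepsilon$.
\end{proof}

The logarithms in our lower bound come from the union bound and from treating
each order of jump separately. We do not know whether they are necessary.

\begin{problem}
Is $N(H,\varepsilon)=\Theta((\log H)^{(d+1)/2}\varepsilon^{-d})$ for small
$\varepsilon$ and large $H$?
\end{problem}

Our examples depend heavily on correlation. For independent goods a finite menu
size suffices for a $1-\varepsilon$ fraction of the optimum, even without a
bound on the range~\cite{bgn}. For two independent goods in $[0,1]$,
\cite{gon} and Corollary~\ref{cor:add} place the exponent for additive loss
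between $1/4$ and $2$.

\begin{problem}
What is this exponent?
\end{problem}

Finally, $\gamma$ tends to $1$ as $d$ grows, and we have not tracked how our
constants depend on $d$.

\begin{problem}
Determine the supremum of $\Rev_m(X)/\BRev(X)$ up to an absolute constant
factor, as a function of both $m$ and $d$.
\end{problem}

\small
\begin{thebibliography}{99}

\bibitem{bgn} M.~Babaioff, Y.~A. Gonczarowski, and N.~Nisan.
The menu-size complexity of revenue approximation. In \emph{Proc. STOC}, 2017.

\bibitem{bbhm} M.-F. Balcan, A.~Blum, J.~D. Hartline, and Y.~Mansour.
Reducing mechanism design to algorithm design via machine learning.
\emph{J. Comput. System Sci.}, 74, 2008.

\bibitem{briest} P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg.
Pricing lotteries. \emph{J. Econom. Theory}, 156, 2015.

\bibitem{bi} E.~M. Bronshtein and L.~D. Ivanov.
The approximation of convex sets by polyhedra.
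\emph{Siberian Math. J.}, 16, 1975.

\bibitem{dudley} R.~M. Dudley.
Metric entropy of some classes of sets with differentiable boundaries.
\emph{J. Approx. Theory}, 10, 1974.

\bibitem{dhn} S.~Dughmi, L.~Han, and N.~Nisan.
Sampling and representation complexity of revenue maximization.
In \emph{Proc. WINE}, 2014.

\bibitem{dfh} F.~Duque, R.~Fabila-Monroy, and C.~Hidalgo-Toscano.
Point sets with small integer coordinates and no large convex polygons.
arXiv:1602.03075, 2016.

\bibitem{gon} Y.~A. Gonczarowski.
Bounding the menu-size of approximately optimal auctions via optimal-transport
duality. In \emph{Proc. STOC}, 2018.

\bibitem{hn_ec} S.~Hart and N.~Nisan.
The menu-size complexity of auctions. In \emph{Proc. EC}, 2013.

\bibitem{hn} S.~Hart and N.~Nisan.
Selling multiple correlated goods: revenue maximization and menu-size
complexity. \emph{J. Econom. Theory}, 183, 2019.

\bibitem{myerson} R.~B. Myerson.
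Optimal auction design. \emph{Math. Oper. Res.}, 6, 1981.

\bibitem{psw} A.~Psomas, A.~Schvartzman, and S.~M. Weinberg.
On infinite separations between simple and optimal mechanisms.
In \emph{Proc. NeurIPS}, 2022.

\end{thebibliography}

\end{document}
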